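\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rV}{\mathrm{Var}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle_t}

\begin{document}

\title{Pure death limits of critical branching processes:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a critical Crump-Mode-Jagers process conditioned to be alive at a late time $t$ and observed on the time scale $t$. Assuming only that the offspring variance is finite, we find all right-continuous limits in the sense of finite-dimensional distributions, and give necessary and sufficient conditions for convergence to each of them. Nothing is assumed about the life length, and the mean generation length may be infinite. The limits are pure death processes described by a Riccati equation. Under a weak dependence condition, the convergence criteria extend to offspring laws in a stable domain of attraction.

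These results extend and correct a theorem of Sagitov. Under the hypotheses of that theorem, if long-living individuals are present, a limit need not exist, and when it exists its law differs from the one stated there.
\end{abstract}

\section{Introduction}\label{sec:int}

A general, or Crump-Mode-Jagers, branching process \cite{J} is built as follows:
\begin{description}
\item[\ \ \,-] the population starts with one individual, the founder, born at time $0$,
\item[\ \ \,-] an individual has a finite life length $L>0$ and $N$ children, born at its ages $0<\tau_1\le\ldots\le\tau_N\le L$,
\item[\ \ \,-] the lives of different individuals are independent and identically distributed.
\end{description}
An individual born at time $s$ is alive during $[s,s+L)$, and $Z(t)$ is the population size at time $t$. If $L$ and the $\tau_j$ are integers, this is the \textit{GWO-process} of \cite{Sag}. If all births occur at age $L$, it is a \textit{Sevastyanov process}, and if moreover $N$ and $L$ are independent, a \textit{Bellman-Harris process}. We always assume that
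\[\rE(N)=1,\qquad \rP(N=1)<1,\]
so that $Q(t):=\rP(Z(t)>0)$ is positive and decreases to zero. We ask when
\begin{equation}\label{conv}
(Z(ty),0<y<\infty\,|\,Z(t)>0)\stackrel{\rm fdd}{\longrightarrow}(\eta(y),0<y<\infty),\quad t\to\infty,
\end{equation}
the state space being the compact set $\{0,1,\ldots,\infty\}$.

For Bellman-Harris processes, Vatutin \cite{V77,V79} discovered that a heavy tail of $L$ produces discrete conditional limit laws for $Z(t)$. Yakymiv \cite{Y84,Y05} treated the finite-dimensional distributions in the case where this tail dominates. For general processes, the survival probability was studied under weak restrictions by Topchii \cite{T84,T87}; see also \cite{S95}, and the survey \cite{T95} on long-living individuals. The closest result to ours is \cite[Theorem 1]{Sag}. It asserts that a GWO-process with
\begin{equation}\label{S}
b:=\tfrac12\rV(N)<\infty,\qquad a:=\rE(\tau_1+\ldots+\tau_N)<\infty,\qquad t^2\rP(L>t)\to d\in[0,\infty)
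\end{equation}
satisfies \eqref{conv}, where $\eta$ is an explicit pure death process depending on $c:=4bda^{-2}$. As in \cite{Sag}, a pure death process means a process with non-increasing paths; no Markov property is implied.

We remove the second and third hypotheses in \eqref{S} altogether. For $b<\infty$, Theorem \ref{th1} gives the exact domain of attraction of each member of a family of pure death processes, and Theorem \ref{th2} shows that there are no other right-continuous limits. Theorem \ref{th1} also covers infinite variance, provided $N$ is in a stable domain of attraction and does not depend too strongly on $L$. For Bellman-Harris processes we show that this assumption on $N$ is necessary, apart from degenerate limits. We do not treat infinite variance combined with strong dependence.

When $d>0$, our results contradict \cite[Theorem 1]{Sag} in two ways. We refer below to the arXiv version of that paper. Its asymptotic formula for $Q(t)$ and its case $d=0$ are not affected.

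First, the limit law is different, see \eqref{Tlaw}. In \cite[Section 4.1]{Sag} the gaps between the observation times are proportional to $t$, but they stay frozen in the recursion for the generating function. For this reason the quadratic equation used there has to be replaced by a differential equation.

Second, \eqref{S} does not imply convergence. The last sum in the remainder $D_k$ of \cite{Sag} accounts for the living descendants of a living founder, and it need not be $o(t^{-2})$. We end this section with an example.

\medskip\noindent\textbf{Example 1.} Let $L$ be integer-valued with $\rP(L>t)=(1+t)^{-2}$, $t=0,1,\ldots$ Put $k_n=2^n$ and $t_n=2^{3^n}$ for $n\ge1$. An individual with $2t_n<L\le4t_n$ has one child at each of the ages $k_n,2k_n,\ldots,2t_n$. Such individuals contribute less than $1$ to $\rE(N)$, at most $\sum k_n^{-2}$ to $\rE(N^2)$, and at most $\sum k_n^{-1}$ to $a$. An individual with $L=1$ has two children, with a probability chosen to make $\rE(N)=1$. There are no other births. Then \eqref{S} holds with $d=1$. However, if $t_n\le s\le 2t_n<L\le4t_n$, then
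\begin{equation}\label{ex}
\sum_{\tau_j\le s}\frac1{1+s-\tau_j}\ge\frac{\ln(t_n/k_n)}{2k_n}\to\infty,\quad n\to\infty.
\end{equation}
Corollary \ref{cor} will show that, as a result, even the law of $Z(t)$ given $Z(t)>0$ has no limit.

\section{The main results}\label{main}

Put
\[G(t):=\rP(L>t),\qquad M(t):=\rE(N;L>t),\qquad \Phi(z):=\rE((1-z)^N-1+Nz),\qquad\psi(z):=\Phi(z)/z.\]
Let $A:=\rE\sum_j\delta_{\tau_j}$, which is a probability measure, and let $S_n$ be a random walk with step law $A$ and $S_0=0$. Write
\[\bar A(t):=A((t,\infty))\le M(t),\qquad a(t):=\int_0^t\bar A(s)ds=\rE\sum\nolimits_{j=1}^N(\tau_j\wedge t).\]
Our first assumption is that, for some $0<\alpha\le1$,
\begin{equation}\label{H}
\Phi\text{ is regularly varying at zero with index }1+\alpha.
\end{equation}
For large $t$, the equation
\begin{equation}\label{lam}
\Phi(\lambda)=G(t)+\frac{a(t)}{\alpha t}\lambda
\end{equation}
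has a unique root $\lambda(t)\in(0,1)$. For the other $t\ge0$ put $\lambda(t)=1$. The function $\lambda$ is positive and decreases to zero. Set
\[\Phi_t:=\Phi(\lambda(t)),\qquad\psi_t:=\psi(\lambda(t)),\qquad\theta(t):=G(t)/\Phi_t.\]
Our second assumption is
\begin{equation}\label{W}
M(t)=o(\psi_t),\quad t\to\infty.
\end{equation}
It holds if $N$ and $L$ are independent, since then $M(t)=G(t)\le\lambda(t)\psi_t$ for large $t$. \textit{If $b<\infty$, both assumptions hold automatically, with $\alpha=1$.} Indeed, $\Phi(z)\sim bz^2$ and $M(t)^2\le G(t)\rE(N^2;L>t)=o(\Phi_t)$.

Call a pair $(\theta,\rho)$ \textit{admissible} if either $0\le\theta<1$ and $\rho=1/\alpha$, or $\theta=1$ and $0\le\rho\le1/\alpha$. Throughout, $\beta:=(1+\alpha)\rho$. The condition on the life length will be
\begin{equation}\label{T}
\theta(t)\to\theta,\quad\text{and if $\theta=1$, then $G$ is regularly varying with index $-\beta$.}
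\end{equation}
For $b<\infty$, equation \eqref{lam} shows that $\theta(t)\to\theta$ is equivalent to
\[\frac{4bt^2\rP(L>t)}{a(t)^2}\to c:=\frac{4\theta}{(1-\theta)^2}\in[0,\infty].\]

To control reproduction at old ages, we split $\theta(s)$ into two parts,
\[D_0(s):=\frac{\rE(e^{-\Lambda(s)};L>s)}{\Phi_s},\qquad D_1(s):=\frac{\rE(1-e^{-\Lambda(s)};L>s)}{\Phi_s},\qquad\text{where }\Lambda(s):=\sum_{\tau_j\le s}\lambda(s-\tau_j).\]
A bounded function $D\ge0$ is called \textit{negligible} if it tends to zero in the averaged sense
\[\psi_t\sum_{0\le n<1/\psi_t}\rE(D(t-S_n);S_n\le t/2)\to0,\quad t\to\infty.\]
Finally, let $Y(t)$ be the number of individuals alive at time $t$ who have no living ancestor. Then $Y\le Z$, and $Y(t)>0$ exactly when $Z(t)>0$. For Sevastyanov processes, $Y=Z$ and $D_1\equiv0$.

\begin{theorem}\label{th1}
Assume \eqref{H} and \eqref{W}, as is the case if $\rV(N)<\infty$. Let $(\theta,\rho)$ be admissible, and let $\eta_{\theta,\rho}$ be the right-continuous pure death process specified by \eqref{fdd} below.
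\begin{description}
\item[(i)] For $\theta>0$, convergence \eqref{conv} to $\eta_{\theta,\rho}$ holds if and only if \eqref{T} holds and $D_1$ is negligible.
\item[(ii)] Convergence \eqref{conv} to $\eta_{0,1/\alpha}$ holds if and only if $\lambda$ is regularly varying with index $-1/\alpha$ and $D_0$ is negligible. In particular, it holds if $\theta(t)\to0$.
\item[(iii)] With $Y(ty)$ in place of $Z(ty)$, convergence \eqref{conv} to $\eta_{\theta,\rho}$ holds if and only if \eqref{T} holds.
\end{description}
\end{theorem}

\begin{theorem}\label{th2}
Suppose that \eqref{conv} holds for some process $\eta$, and that we are in one of the following cases:
\begin{description}
\item[(i)] $\rV(N)<\infty$, and either $a<\infty$ or $\eta$ has right-continuous paths;
\item[(ii)] $Z$ is a Bellman-Harris process, $\rP(\eta(2)>0)>0$, and $\rP(\eta(1)>1)>0$.
\end{description}
Then \eqref{H} and \eqref{W} hold, and $\eta$ has the finite-dimensional distributions of $\eta_{\theta,\rho}$ for an admissible pair $(\theta,\rho)$.
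\end{theorem}

Example 2 in Section \ref{sec:ex2} shows that right-continuity cannot be dropped from (i) when $a=\infty$. In the setting of \cite{Sag}, the criterion takes a simple form.

\begin{corollary}\label{cor}
Assume \eqref{S} with $d>0$, and put $\gamma:=\sqrt{1+c}$, $\theta:=(\gamma-1)/(\gamma+1)$. The following are equivalent:
\begin{description}
\item[(a)] the law of $Z(t)$ given $Z(t)>0$ converges;
\item[(b)] convergence \eqref{conv} holds with $\eta=\eta_{\theta,1}$;
\item[(c)] $t^{-1}\int_0^t\Delta(s)ds\to0$, where $\Delta(s):=\rE\big(1\wedge\sum_{\tau_j\le s}(1+s-\tau_j)^{-1}\,\big|\,L>s\big)$.
\end{description}
They hold if $\rE\sum_j\tau_j\ln(1+\tau_j)<\infty$.
\end{corollary}

In Example 1, relation \eqref{ex} gives $\Delta\ge3/16+o(1)$ on $[t_n,2t_n]$, so (c) fails.

We now specify the limit. For $0<y_1<\ldots<y_k$ and $z_1,\ldots,z_k\in[0,1]$ with $z_1<1$, put
\begin{equation}\label{g}
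g(x):=\theta\sum_{i=1}^kp_i(x+y_i-y_1)^{-\beta},\qquad p_i:=z_1\cdots z_{i-1}(1-z_i).
\end{equation}
Let $u$ be the positive solution of
\begin{equation}\label{ode}
\alpha(1-\theta)u'(x)+u(x)^{1+\alpha}=g(x),\quad x>0,\qquad\text{with }u(0+)=\infty\text{ if }\theta<1,
\end{equation}
see Lemma \ref{Lode}, and define $H(\bar y,\bar z):=u(y_1)$. If $z_1=1$, define $H$ by deleting all pairs $(y_i,z_i)$ with $z_i=1$, and put $H=0$ if nothing remains. There is no loss in assuming that $y_j=1$ for some $j$. Let $\bar z^0$ be $\bar z$ with $z_j$ replaced by $0$. The law of $\eta=\eta_{\theta,\rho}$ is given by
\begin{equation}\label{fdd}
\rE\big(z_1^{\eta(y_1)}\cdots z_k^{\eta(y_k)}\big)=H(\bar y,\bar z^0)-H(\bar y,\bar z),
\end{equation}
where $0^0=1^\infty=1$.

For $k=1$ we have $H(y,z)=r_\theta(z)y^{-\rho}$, where $r_\theta(z)$ is the positive root of
\begin{equation}\label{r}
r^{1+\alpha}=(1-\theta)r+\theta(1-z),\quad0\le z<1.
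\end{equation}
Hence, for $y\ge1$,
\[\rE(z^{\eta(y)})=1-r_\theta(z)y^{-\rho},\qquad\rP(\eta(y)>0)=y^{-\rho},\qquad\rP(\eta(y)=\infty)=(1-\theta)^{1/\alpha}y^{-\rho}.\]
If $\theta=0$, the process makes a single jump, from $\infty$ to $0$. If $\theta=1$, then $H=(\sum_ip_iy_i^{-\beta})^{1/(1+\alpha)}$; for Bellman-Harris processes, this is the regime of \cite{V77,Y84}.

For $\alpha=1$ and $0<\theta<1$, \eqref{ode} is a Riccati equation. Let us find the law of the time $T:=\sup\{y:\eta(y)=\infty\}$ of descent from infinity. Here $1-\theta=2/(1+\gamma)$, where $\gamma=\sqrt{1+c}$. For $y<1$,
\[\rP(\eta(y)<\infty)=\lim_{z\uparrow1}H((y,1),(z,0))-(1-\theta)/y.\]
The function $v=1/u$ solves $(1-\theta)v'=1-gv^2$ and satisfies $0\le v\le x/(1-\theta)$. We may therefore pass to the limit in this equation, which gives $g(x)=\theta(x+1-y)^{-2}$. The solution is then $u=(1-\theta)w'/w$ with
\[w(x)=(x+1-y)^{(1+\gamma)/2}-(1-y)^\gamma(x+1-y)^{(1-\gamma)/2}.\]
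Consequently,
\begin{equation}\label{Tlaw}
\rP(T\le y)=\frac1{1+\gamma}\Big(1+\gamma\,\frac{1+(1-y)^\gamma}{1-(1-y)^\gamma}-\frac2y\Big),\quad0<y<1.
\end{equation}
The expression given in \cite{Sag} is $(\sqrt{1+cy^2}-1)/((1+\gamma)y)$. As $y\to0$, it is asymptotically three times \eqref{Tlaw}. The one-dimensional laws for $y\ge1$ agree with those of \cite{Sag}.

\section{Proof of \ $\boldsymbol{Q(t)\sim\lambda(t)}$ and of its extensions}\label{out}

For a Borel function $f:[0,\infty)\to[0,1]$, put
\[\cT f(s):=\rE\Big(1-\prod\nolimits_{j=1}^N(1-f(s-\tau_j));L\le s\Big).\]
The branching property gives $Q=G+\cT Q$. Every generating function that we need will lead to an equation
\begin{equation}\label{eq}
q=F+\cT q,\qquad0\le F\le G,
\end{equation}
with a Borel function $F$. This section studies \eqref{eq}.

\subsection{Outline of the proof}

Functions are extended by zero to negative arguments, $C$ denotes a varying positive constant, and $f_1\asymp f_2$ means $f_1/C\le f_2\le Cf_1$. We use the uniform convergence, smooth variation and inversion theorems for regularly varying functions \cite{BGT}. The formula $\psi(z)=1-\sum_{k\ge0}\rP(N>k)(1-z)^k$ shows that $\psi$ is increasing and concave, with $\psi(0)=0$. Hence
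\begin{equation}\label{psi}
\rE\big(N(1-(1-z)^{N-1})\big)=\Phi'(z)\le2\psi(z).
\end{equation}
As in \cite[Lemma 4]{Sag}, telescoping gives, for $0\le x_j,x_j'\le z\le1$,
\begin{equation}\label{tel}
\prod_{j=1}^N(1-x'_j)-\prod_{j=1}^N(1-x_j)=\sum_{j=1}^N(x_j-x_j')\xi_j,\qquad(1-z)^{N-1}\le\xi_j\le1.
\end{equation}
Let $\kappa_m$ be the probability that generation $m$ is not empty. Slack \cite{Sl} proved that under \eqref{H},
\begin{equation}\label{slack}
\psi(\kappa_m)\sim(\alpha m)^{-1},\quad m\to\infty.
\end{equation}

The first four lemmas do not assume \eqref{H} or \eqref{W}.

\begin{lemma}\label{Lb}
Equation \eqref{eq} has a unique solution $q[F]$ with values in $[0,1]$. Moreover:
\begin{description}
\item[(a)] if $f_1\le F+\cT f_1$ and $f_2\ge F+\cT f_2$ on $[s_0,\infty)$, while $f_1\le f_2$ on $[0,s_0)$, then $f_1\le f_2$;
\item[(b)] $\cT(pf)\ge p\cT f$ and $q[pG]\ge pQ$ for $0\le p\le1$, and $0\le q[F_2]-q[F_1]\le q[F_2-F_1]$ for $F_1\le F_2$;
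\item[(c)] $q[F](t)\le\sum_{n<m}\rE F(t-S_n)+\kappa_m$ for every $m$.
\end{description}
\end{lemma}

\begin{lemma}\label{Llin}
For $0<2\ell\le s$,
\[f(s)-\cT f(s)=\Phi(f(s))+\rE\Big(\sum\nolimits_{j=1}^N(f(s)-f(s-\tau_j));L\le\ell\Big)+R,\]
where, with $f^+$ and $f^-$ denoting the supremum and infimum of $f$ over $[s-\ell,s]$,
\[|R|\le2\psi(f^+)(f^+-f^-)+M(\ell)\sup\nolimits_{[\ell,s]}f+G(s-\ell)-G(s).\]
\end{lemma}

\begin{lemma}\label{Lint}
Let $Q$ be regularly varying with index $-\rho$, and let $M(t)=o(\omega_t)$, where $\omega_t:=\psi(Q(t))+a(t)/t$. Then $B(t):=a(t)/(t\psi(Q(t)))$ is bounded as $t\to\infty$, and it tends to zero if \eqref{H} holds with $\alpha\rho<1$. If $q[F](t)/Q(t)\to r$, then for $0<x_1<x_2$,
\begin{equation}\label{int}
\int_{x_1}^{x_2}\frac{F(tx)}{\Phi(Q(t))}dx=\int_{x_1}^{x_2}\Big(\frac{\Phi(rx^{-\rho}Q(t))}{\Phi(Q(t))}-\rho B(t)rx^{-\rho-1}\Big)dx+o(1).
\end{equation}
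\end{lemma}

\begin{lemma}\label{Lode}
Let $(\theta,\rho)$ be admissible, $0<p\le1$, and let $g\in C^1(0,\infty)$ satisfy $p\theta x^{-\beta}\le g(x)\le\theta x^{-\beta}$. Then \eqref{ode} has a unique positive solution $u$. It belongs to $C^1$, and $px^{-\rho}\le u(x)\le x^{-\rho}$.
\end{lemma}

The remaining statements assume \eqref{H} and \eqref{W}. They involve the condition
\begin{equation}\label{R}
\lambda\text{ is regularly varying with index }-\rho.
\end{equation}

\begin{lemma}\label{Lreg}
Under \eqref{R}, the pair $(\theta,\rho)$ is admissible for every limit point $\theta$ of $\theta(t)$, and
\[G(tx)/\Phi_t-\theta(t)x^{-\beta}\to0\]
locally uniformly in $x>0$. For an admissible pair, \eqref{T} holds if and only if $\theta(t)\to\theta$ and \eqref{R} holds.
\end{lemma}

\begin{lemma}\label{Lcon}
Assume \eqref{R}, and let $t\to\infty$ along a sequence on which $\theta(t)\to\theta$ and $x_t\to x>0$. Suppose that $0\le f_t\le1\wedge C\lambda$, and that $f_t(t\,\cdot)/\lambda(t)$ converges to a positive function $\varphi$ in $C^1$ on a neighbourhood of $x$. Then
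\[(f_t-\cT f_t)(tx_t)/\Phi_t\to\alpha(1-\theta)\varphi'(x)+\varphi(x)^{1+\alpha}.\]
\end{lemma}

\begin{proposition}\label{P1}
Under \eqref{R}, $Q(t)\sim\lambda(t)$. Furthermore, let $t\to\infty$ along a sequence on which $\theta(t)\to\theta$. If $pG\le F_t\le G$ for some $p>0$, and $F_t(tx)/\Phi_t\to g(x)$ locally uniformly in $x>0$ with $g\in C^1$, then
\[q[F_t](ty)/\lambda(t)\to u(y),\quad y>0,\]
where $u$ solves \eqref{ode}.
\end{proposition}

\begin{proposition}\label{P2}
If $Q(ty)/Q(t)$ converges for every $y\ge1$, then \eqref{R} holds for some $\rho$, and the limit is $y^{-\rho}$.
\end{proposition}

\begin{proposition}\label{P3}
Assume \eqref{R}. Let $0<p\le p^*\le1$ and $pG\le F\le G$, and suppose that $F-p^*G$ does not change sign. Then $q[F](t)-q[p^*G](t)=o(\lambda(t))$ if and only if $D(s):=|F(s)-p^*G(s)|/\Phi_s$ is negligible.
\end{proposition}

Proposition \ref{P1} produces the limit law. Its proof touches $q[F_t]$ by a smooth function and uses the monotonicity of $\cT$, an idea taken from the convergence theory of monotone schemes \cite{BS}. Proposition \ref{P2} is the first step in all proofs of necessity. Proposition \ref{P3} decides when the descendants of living individuals can be ignored.

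\subsection{Proof of lemmas and propositions}

\begin{proof}[Proof of Lemma \ref{Lb}]
The operator $\cT$ is monotone and $\cT f\le1-G$, so iteration from zero gives a solution. By \eqref{tel},
\begin{equation}\label{lip}
\cT f_1-\cT f_2\le A*(f_1-f_2)^+.
\end{equation}
In (a) this yields $(f_1-f_2)^+\le A*(f_1-f_2)^+$, whence $(f_1-f_2)^+(s)\le\rP(S_n\le s)\to0$. Uniqueness and monotonicity in $F$ follow.

The function $p\mapsto1-\prod_j(1-px_j)$ is concave on $[0,1]$, so $\cT(pf)\ge p\cT f$. The union bound gives $\cT(1\wedge(f_1+f_2))\le\cT f_1+\cT f_2$. Applying (a) to $pQ$ and to $1\wedge(q[F_1]+q[F_2-F_1])$ proves (b). For (c), put $q=q[F]$. Then $\cT^nq-\cT^{n+1}q\le A^{*n}*F$ by \eqref{lip}, and $\cT^mq\le\kappa_m$ by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Llin}]
Compare $\cT f(s)$ with $f(s)-\Phi(f(s))=\rE(1-(1-f(s))^N)$. On $\{L\le\ell\}$ use \eqref{tel}. By \eqref{psi}, replacing the $\xi_j$ by $1$ costs at most $2\psi(f^+)(f^+-f^-)$. The event $\{s-\ell<L\le s\}$ costs at most its probability. On the rest of $\{L>\ell\}$, both integrands lie between $0$ and $N\sup_{[\ell,s]}f$.
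\end{proof}

We shall use Lemma \ref{Llin} together with
\begin{equation}\label{atr}
a(t)-tM(\ell)\le\rE(\tau_1+\ldots+\tau_N;L\le\ell)\le a(t),\quad\ell\le t.
\end{equation}
Also, since $Q$ is monotone, $\cT Q(s)\ge\rE(1-(1-Q(s))^N;L\le s)$, and therefore
\begin{equation}\label{Gb}
G\le\Phi(Q)+QM.
\end{equation}

\begin{proof}[Proof of Lemma \ref{Lint}]
Fix a small $\epsilon>0$. Concavity of $\psi$ gives $\omega_{\epsilon t}=O(\omega_t)$, so $M(\epsilon t)=o(\omega_t)$. Apply Lemma \ref{Llin} to $q=q[F]$ with $s=tx$ and $\ell=\epsilon t$, and integrate over $[x_1,x_2]$. The oscillation of $q$ on $[s-\ell,s]$ is $(O(\epsilon)+o(1))Q(t)$, and by \eqref{Gb},
\[\int_{x_1}^{x_2}(G(tx-\epsilon t)-G(tx))dx\le\epsilon G(tx_1/2)\le C\epsilon Q(t)\omega_t.\]
So the integral of $|R|$ is $(O(\epsilon)+o(1))Q(t)\omega_t$. Uniformly in $\tau\le\epsilon t$,
\[\int_{x_1}^{x_2}(q(tx)-q(tx-\tau))dx=\frac1t\int_{tx_2-\tau}^{tx_2}q-\frac1t\int_{tx_1-\tau}^{tx_1}q=\frac{\tau Q(t)}t\big(rx_2^{-\rho}-rx_1^{-\rho}+O(\epsilon)+o(1)\big).\]
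Using \eqref{atr} and letting $\epsilon\to0$, we get \eqref{int} with the error term $o(1+B(t))$.

If $\rho>0$, take $F=G$ and $r=1$. The left side of \eqref{int} is non-negative, so $B$ is bounded. Next, $a(2t)\le a(t)+tM(t)$ gives
\[B(2t)\le\frac{\psi(Q(t))}{2\psi(Q(2t))}\big(B(t)+o(1+B(t))\big).\]
If $\rho=0$, or if \eqref{H} holds with $\alpha\rho<1$, the fraction has a limit less than $1$. As $B$ is locally bounded, $B(t)\to0$ in these cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lode}]
For $\theta=1$ we have $u=g^{1/(1+\alpha)}$. For $\theta<1$, the function $x^{-\rho}$ is a supersolution and $px^{-\rho}$ is a subsolution. The solution on $[\epsilon,\infty)$ starting from $\epsilon^{-\rho}$ stays between them, and it decreases to a solution on $(0,\infty)$ as $\epsilon\downarrow0$. For uniqueness, note that $v=u^{-\alpha}$ satisfies $v(0+)=0$ and $(1-\theta)v'=1-gv^{1+1/\alpha}$. The right side is non-increasing in $v$, so the distance between two such functions cannot grow.
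\end{proof}

\begin{proof}[Proof of Lemma \ref{Lreg}]
For large $t$, equation \eqref{lam} reads
\begin{equation}\label{at}
a(t)=\alpha(1-\theta(t))t\psi_t.
\end{equation}
Assume \eqref{R}. As $t\psi_t$ is bounded away from zero, $0\le\alpha\rho\le1$. By \eqref{W}, $a(tx)-a(t)=o(t\psi_t)$, so that
\[(1-\theta(tx))x^{1-\alpha\rho}-(1-\theta(t))\to0\]
locally uniformly. If $\alpha\rho<1$, taking $x$ small shows that $\theta(t)\to1$. Thus in all cases $\theta(tx)-\theta(t)\to0$ locally uniformly, and the first two assertions follow.

If $\theta(t)\to1$, then $\Phi(\lambda(t))\sim G(t)$, so \eqref{T} and \eqref{R} are equivalent. If $\theta(t)\to\theta<1$, then $t\bar A(t)=o(a(t))$ by \eqref{W} and \eqref{at}. So $a(t)$ is slowly varying, and \eqref{at} gives \eqref{R} with $\rho=1/\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcon}]
Apply Lemma \ref{Llin} with $s=tx_t$ and $\ell=\epsilon t$. By \eqref{W} and Lemma \ref{Lreg}, $\limsup|R|/\Phi_t=O(\epsilon)$. By \eqref{H}, $\Phi(f_t(s))/\Phi_t\to\varphi(x)^{1+\alpha}$. For $\tau\le\epsilon t$, the quotient $t(f_t(s)-f_t(s-\tau))/(\tau\lambda(t))$ is uniformly close to $\varphi'(x)$ when $\epsilon$ is small and $t$ is large. It remains to use \eqref{atr} and \eqref{at}, and to let $\epsilon\to0$.
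\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We first show that $Q\asymp\lambda$. Take a smooth positive $\tilde\lambda\sim\lambda$ on $[0,\infty)$ with $t\tilde\lambda'(t)/\tilde\lambda(t)\to-\rho$, and put $f_K:=1\wedge K\tilde\lambda$. Lemmas \ref{Lreg} and \ref{Lcon} give
\[(f_K-\cT f_K-G)(t)/\Phi_t=K^{1+\alpha}-(1-\theta(t))K-\theta(t)+o(1).\]
Hence $f_2\ge G+\cT f_2$ and $f_{1/2}\le G+\cT f_{1/2}$ on some half-line $[s_0,\infty)$. Choose $\epsilon\in(0,1)$ with $\epsilon Q\le f_2$ and $\epsilon f_{1/2}\le Q$ on $[0,s_0]$. By Lemma \ref{Lb}(b), both $\epsilon Q$ and $\epsilon f_{1/2}$ satisfy $f\le G+\cT f$ on $[s_0,\infty)$. By Lemma \ref{Lb}(a), the two inequalities hold everywhere.

Now put $u_t(x):=q[F_t](tx)/\lambda(t)$. Since $pQ\le q[F_t]\le Q$, there is a constant $C_0$ such that on each compact subset of $(0,\infty)$ we eventually have $1/C_0\le u_t/u\le C_0$.

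Suppose that $u_t(y)/u(y)\ge K_0^2$ along a subsequence, where $K_0>1$. Let $h(x):=\cosh(\epsilon\ln x)$, with $\epsilon>0$ so small that
\[h(y)<K_0,\qquad\epsilon<p^\alpha(1-K_0^{-\alpha}).\]
Note that $|h'(x)|\le\epsilon h(x)/x$. Take a compact interval $J\ni y$ with $h>C_0$ at its endpoints, and put
\[K_t:=\sup\nolimits_J\,u_t/(hu)\in[K_0,C_0].\]
Choose $x_t\in J$ with $u_t(x_t)\ge K_th(x_t)u(x_t)-\psi_t^2$. Along a further subsequence, $K_t\to K$ and $x_t\to x$. The point $x$ is interior to $J$, because $u_t/(hu)<1$ near the endpoints.

Let $f_t(s):=K_t\lambda(t)h(s/t)u(s/t)$ for $s\in tJ$, and $f_t:=q[F_t]$ elsewhere. Then $f_t\ge q[F_t]$, with equality up to $o(\Phi_t)$ at $tx_t$. Since $\cT$ is monotone,
\[F_t(tx_t)\ge(f_t-\cT f_t)(tx_t)-o(\Phi_t).\]
Apply Lemma \ref{Lcon} with $\varphi=Khu$, and write $k:=Kh(x)\ge K_0$. Using \eqref{ode}, we obtain at the point $x$
\[0\ge\alpha(1-\theta)\varphi'+\varphi^{1+\alpha}-g=(k-1)g+ku\big((k^\alpha-1)u^\alpha+\alpha(1-\theta)h'/h\big).\]
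But the right side is positive. This is clear if $\theta=1$. If $\theta<1$, it follows from $u(x)^\alpha\ge p^\alpha/x$ and the choice of $\epsilon$.

If instead $u_t(y)/u(y)\le K_0^{-2}$ along a subsequence, replace $h$ by $1/h$ and the supremum by the infimum. The inequalities are reversed, now $0<k\le1/K_0$, and the last expression is negative, which is again a contradiction. Thus $u_t(y)\to u(y)$.

For $F_t=G$ we have $u(x)=x^{-\rho}$, whichever limit point $\theta$ is taken. Hence $Q\sim\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
The limit is monotone and multiplicative in $y$. So either $Q$ is regularly varying with some index $-\rho$, or it decays faster than any power. The mean number of members of generation $m$ born by time $t$ is $\rP(S_m\le t)$, and any birth after $t$ implies $Z(t)>0$. Therefore
\begin{equation}\label{ld}
\kappa_m\le Q(\epsilon m)+\rP(S_m\le\epsilon m),\qquad\rP(S_m\le\epsilon m)\le(e^\epsilon\rE e^{-S_1})^m.
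\end{equation}
For small $\epsilon$ the last bound decays exponentially. By \eqref{slack}, $Q$ is then regularly varying, with $\rho\le1/\alpha$.

If $\lambda(t)\ge Q(t)$, then \eqref{lam} and \eqref{Gb} give $\psi_t\le\omega_t/\alpha+M(t)$. The same bound is trivial if $\lambda(t)<Q(t)$. Thus \eqref{W} implies $M(t)=o(\omega_t)$. Lemma \ref{Lint} gives
\[\int_{x_1}^{x_2}\frac{G(tx)}{\Phi(Q(t))}dx=\Big(1-\frac{B(t)}\alpha\Big)\int_{x_1}^{x_2}x^{-\beta}dx+o(1),\]
because either $\rho=1/\alpha$ or $B(t)\to0$. Since $G$ is monotone, taking short intervals on either side of $1$ yields
\[\frac{G(t)}{\Phi(Q(t))}+\frac{a(t)}{\alpha t\psi(Q(t))}\to1.\]
By \eqref{H}, if $Q(t)$ is replaced here by $KQ(t)$, the expression is eventually below $1$ for $K>1$, and above $1$ for $K<1$. With $\lambda(t)$ in place of $Q(t)$ it equals $1$. Hence $\lambda\sim Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
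Let $D$ be negligible, and fix $\epsilon\in(0,1)$ and $K>0$. Cut the trajectory $t-S_n$ into blocks: a block starting at $s$ ends after $\lceil1/\psi_s\rceil$ steps or on falling below $s/2$, whichever comes first. By the strong Markov property, the expected sum of $D$ over a block starting at $s\in[\epsilon t,t]$ is $o(1/\psi_t)$, uniformly in $s$. The number of such blocks starting before step $K/\psi_t$ is at most $1+K\psi_{\epsilon t}/\psi_t+\log_2(1/\epsilon)=O(1)$. Hence
\begin{equation}\label{block}
\sum_{n<K/\psi_t}\rE(D(t-S_n);t-S_n\ge\epsilon t)=o(1/\psi_t).
\end{equation}
Lemma \ref{Lb}(c) with $m=\lceil K/\psi_t\rceil$, together with \eqref{slack}, now gives
\[\limsup_{t\to\infty}\frac{q\big[|F-p^*G|1_{[\epsilon t,\infty)}\big](t)}{\lambda(t)}\le(\alpha K)^{-1/\alpha}.\]
As $K$ is arbitrary, the limit is zero. It remains zero if $\epsilon=\epsilon_t\to0$ slowly enough. Let $F_t$ equal $F$ on $[0,\epsilon_tt)$ and $p^*G$ elsewhere. By Lemma \ref{Lb}(b), $q[F](t)-q[F_t](t)=o(\lambda(t))$. By Proposition \ref{P1}, applied along sequences on which $\theta(t)$ converges, $q[F_t](t)-q[p^*G](t)=o(\lambda(t))$.

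Conversely, suppose that $w:=|q[F]-q[p^*G]|=o(\lambda)$. Define the measure
\begin{equation}\label{At}
A_t:=\rE\Big((1-Q(t/4))^{N-1}\sum\nolimits_{j=1}^N\delta_{\tau_j};L\le t/4\Big)\le A.
\end{equation}
By \eqref{psi} and \eqref{W}, its mass is $1-O(\psi_t)$. Put $w_t:=w1_{[t/4,t]}$. The difference $q[F]-q[p^*G]$ has the same constant sign as $F-p^*G$. So \eqref{tel} gives, uniformly in $s\in[t/2,t]$,
\[\Phi_tD(s)\le w_t(s)-A_t*w_t(s)\le w_t(s)-A*w_t(s)+o(\Phi_t).\]
Let $n^*$ be the first $n$ with $n\ge1/\psi_t$ or $S_n>t/2$. Substitute $s=t-S_n$, sum over $n<n^*$, and take expectations. The terms involving $w_t$ telescope, so
\[\Phi_t\,\rE\sum\nolimits_{n<n^*}D(t-S_n)\le w(t)+o(\Phi_t/\psi_t)=o(\lambda(t)).\]
This says that $D$ is negligible.
\end{proof}

\section{Proof of Theorem \ref{th1}}

\subsection{Generating functions of $\boldsymbol Y$}\label{sY}

In this subsection and the next, we assume \eqref{R} and let $t\to\infty$ along a sequence on which $\theta(t)\to\theta$. Fix $\bar y$ and $\bar z$ with $z_1<1$. For $s\ge0$, write $s_i:=s+t(y_i-y_1)$. We have $Y(s)=1$ if $L>s$, and otherwise $Y(s)=\sum_jY_j(s-\tau_j)$, where the $Y_j$ are the daughter processes. Hence, for fixed $t$,
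\[1-\rE\prod_{i=1}^kz_i^{Y(s_i)}=q[F_t](s),\qquad F_t(s):=\rE\Big(1-\prod_{i=1}^kz_i^{Y(s_i)};L>s\Big),\]
and $p_1G\le F_t\le G$. Since $1-\prod_iz_i^{1_{\{L>s_i\}}}=\sum_ip_i1_{\{L>s_i\}}$, for $s>\epsilon t$ we get
\begin{align*}
0\le F_t(s)-\sum\nolimits_ip_iG(s_i)&\le\sum\nolimits_i\rP(s<L\le s_i,\ Z(s_i)>0)\\
&\le\sum\nolimits_i\big(G(s_i-\epsilon t)-G(s_i)+M(s)Q(\epsilon t)\big).
\end{align*}
Here $\epsilon>0$ is arbitrary. By \eqref{W} and Lemma \ref{Lreg}, $F_t(tx)/\Phi_t$ converges locally uniformly to the function \eqref{g}. Proposition \ref{P1} yields
\begin{equation}\label{YH}
\Big(1-\rE\prod\nolimits_{i=1}^kz_i^{Y(ty_i)}\Big)\Big/Q(t)\to H(\bar y,\bar z).
\end{equation}
By the convention defining $H$, this also holds if $z_1=1$.

\subsection{Conditioned generating functions}\label{sC}

If $y_j=1$, replacing $z_j$ by $0$ restricts the expectation to the event $Z(t)=0$. Thus by \eqref{YH},
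\[\rE\Big(\prod\nolimits_iz_i^{Y(ty_i)}\,\Big|\,Z(t)>0\Big)\to H(\bar y,\bar z^0)-H(\bar y,\bar z).\]
By the Stone-Weierstrass theorem, the functions $\prod_iz_i^{n_i}$ span a dense subspace of the continuous functions on $\{0,1,\ldots,\infty\}^k$. So the conditioned process $Y(t\,\cdot)$ converges to a process $\eta$ satisfying \eqref{fdd}.

To show that $\eta$ is non-increasing, take $k=2$. Let $\tilde Y$ be the number of individuals counted by $Y(ty_1)$ who are still alive at time $ty_2$. The argument of Section \ref{sY} applies to $(Y(ty_1),\tilde Y)$, with $F_t(s)=p_1G(s_1)+p_2G(s_2)$ exactly, and gives the same limit for $z_1<1$, $z_2\le1$. Given $Z(ty_1)>0$, the pairs $(Y(ty_1),\tilde Y)$ and $(Y(ty_1),Y(ty_2))$ therefore have the same limit law on the set $\{n_1<\infty\}$. As $\tilde Y\le Y(ty_1)$, the limit law of the second pair is concentrated on $\{n_1\ge n_2\}$. Hence, for $0<z<1$,
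\[\rE\big(z^{Y(ty_1)}-z^{Y(ty_2)}\big)^+=o(Q(t)).\]
It follows that $\eta(y_1)\ge\eta(y_2)$ almost surely, and that
\[\rE|z^{\eta(y_2)}-z^{\eta(y_1)}|\le r_\theta(z)(y_1^{-\rho}-y_2^{-\rho}).\]
So $\eta$ is continuous in probability, and taking right limits along the rationals gives a non-increasing right-continuous version.

This constructs $\eta_{\theta,\rho}$ for all admissible parameters, since they all occur for Bellman-Harris processes with $\Phi(z)=z^{1+\alpha}/(1+\alpha)$. For $\theta<1$, take $\rE L=1$ and $t^\beta G(t)\to d$ with a suitable $d\ge0$. For $\theta=1$, take $G(t)\sim t^{-\beta}\ln t$ if $\beta>0$, and $G(t)\sim1/\ln t$ if $\beta=0$.

In view of Lemma \ref{Lreg}, we have proved sufficiency in part (iii). Conversely, convergence of $Y$ to $\eta_{\theta,\rho}$ implies \eqref{R}, by Proposition \ref{P2}. Then $r_{\theta'}=r_\theta$ for each limit point $\theta'$ of $\theta(t)$, and \eqref{r} gives $(\theta'-\theta)(r_\theta(z)-1+z)=0$. Since $1-z$ is not a root of \eqref{r} for $0<z<1$, we get $\theta'=\theta$. Part (iii) is proved.

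\subsection{From $\boldsymbol Y$ to $\boldsymbol Z$}\label{sZ}

By Proposition \ref{P2} and Lemma \ref{Lreg}, we may assume \eqref{R} in both directions of parts (i) and (ii). Fix $0<z<1$, put $q_z(s):=1-\rE z^{Z(s)}$, and let $\cF$ be the $\sigma$-field generated by the life of the founder. On $\{L>s\}$,
\[\mu(s):=\rE(z^{Z(s)}|\cF)=z\prod\nolimits_{\tau_j\le s}(1-q_z(s-\tau_j)).\]
We have $(1-z)Q\le q_z\le Q$, $q_z\le1-z\rP(N=0)$, and $Q\asymp\lambda$ on $[0,\infty)$. So for some $C>1$ depending on $z$,
\begin{equation}\label{mu}
ze^{-C\Lambda(s)}\le\mu(s)\le ze^{-\Lambda(s)/C}.
\end{equation}
By the branching property,
\[q_z=q[F_z],\qquad F_z(s):=G(s)-\rE(\mu(s);L>s),\qquad(1-z)G\le F_z\le G,\]
while $1-\rE z^{Y(s)}=q[(1-z)G](s)$.

By \eqref{mu}, $F_z(s)-(1-z)G(s)\asymp\Phi_sD_1(s)$. Proposition \ref{P3} with $p^*=1-z$ shows that $D_1$ is negligible if and only if
\begin{equation}\label{YZ}
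\rE\big(z^{Y(t)}-z^{Z(t)}\big)=o(Q(t)).
\end{equation}
Under \eqref{T}, part (iii) shows that \eqref{YZ} is necessary for the convergence of $Z$ to $\eta_{\theta,\rho}$. It is also sufficient, because $Y\le Z$ and $|z^m-z^n|$ is a metric on the state space. This proves (i), except for the necessity of $\theta(t)\to\theta$.

By \eqref{mu} and the inequality $x\le\epsilon+\epsilon^{1-C}x^C$, the function $(G(s)-F_z(s))/\Phi_s$ is negligible exactly when $D_0$ is. By Proposition \ref{P3} with $p^*=1$, this is equivalent to
\[\rE(z^{Z(t)};Z(t)>0)=o(Q(t)).\]
When $\rho=1/\alpha$, the last relation is equivalent to convergence to $\eta_{0,1/\alpha}$. Since $D_0(t)\le\theta(t)$, part (ii) follows.

\subsection{Necessity of \ $\boldsymbol{\theta(t)\to\theta}$}

Assume \eqref{R}, and suppose that $r(z):=\lim q_z(t)/Q(t)$ exists for $0<z<1$. For a non-negative process $X$, put
\[\av X:=\int_2^3\rE(X(tx);L>tx)dx\Big/\Big(\Phi_t\int_2^3x^{-\beta}dx\Big).\]
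Lemma \ref{Lreg} gives $\av1=\theta(t)+o(1)$. Lemma \ref{Lint} applied to $F_z$, together with \eqref{at}, gives
\begin{equation}\label{avg}
\av{z^Z}=\theta(t)+(1-\theta(t))r(z)-r(z)^{1+\alpha}+o(1).
\end{equation}
The next lemma says that if the limit is right-continuous, an old individual typically has either no living descendants or very many.

\begin{lemma}\label{Lvar}
Assume \eqref{H}, \eqref{W}, and \eqref{conv} with a right-continuous $\eta$. Then for all $0<z<1$ and $K>0$,
\[\av{z^Z1_{\{Z\ge2\}}}\to0,\qquad\av{1_{\{Z\ge2,\,\Lambda\le K\}}}\to0.\]
\end{lemma}

\begin{proof}
We first show that $\av V\to0$ for $V(s):=\rV(z^{Z(s)}|\cF)$. Fix $\delta>0$ and put
\[v_t(s):=\rE\big(z^{Z(s)}-z^{Z(s+\delta t)}\big)^2\le Q(s).\]
Let $f_t(s)$ be the same expectation restricted to $\{L>s\}$. By \eqref{conv},
\[v_t(tx)/Q(t)\to x^{-\rho}e(\delta/x),\qquad e(\delta):=\rE\big(z^{\eta(1)}-z^{\eta(1+\delta)}\big)^2,\]
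and $e(0+)=0$ by right-continuity. Consider the event that $L\le t/4$ and exactly one daughter process is alive at time $s$. It shows that $v_t(s)\ge f_t(s)+A_t*v_t(s)$ for $s\ge t$, with $A_t$ from \eqref{At}. Take a $1$-Lipschitz function $\chi$ with $1_{[2,3]}\le\chi\le1_{[1,4]}$. Then
\[\int_2^3f_t(tx)dx\le\int_0^\infty v_t(tx)\Big(\chi(x)-\int\chi(x+\tau/t)A_t(d\tau)\Big)dx.\]
The bracket is non-positive outside $[1,4]$, and it is at most $O(\psi_t)+a(t)/t=O(\psi_t)$ everywhere. Hence, with $C$ independent of $\delta$,
\[\limsup_{t\to\infty}\Phi_t^{-1}\int_2^3f_t(tx)dx\le C\sup_{\delta'\le\delta}e(\delta').\]
Remove from $Z(s+\delta t)$ the daughter processes started by time $s$. For $s\ge t$, this changes $f_t(s)$ by at most $M(s)Q(\delta t)=o(\Phi_t)$. What remains is independent of $Z(s)$ given $\cF$, so $f_t(s)\ge\rE(V(s);L>s)-o(\Phi_t)$. Letting $\delta\to0$ gives $\av V\to0$.

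Choose $m$ with $Q(m)\le1/2$. For $s\ge m$ we have $\rV(z^{Z(s)})\ge(1-z)^2Q(s)/2$. Since the daughter processes are independent, on $\{L>s\}$,
\[\frac{V(s)}{\mu(s)^2}\ge\sum_{\tau_j\le s}\rV(z^{Z_j(s-\tau_j)}|\cF)\ge\frac{(1-z)^2}2\Sigma(s),\qquad\Sigma(s):=\sum_{\tau_j\le s-m}Q(s-\tau_j).\]
Fix $m'>m$. Call $s$ exceptional if the founder gives birth in $(s-m,s]$ but not in $(s-m',s-m]$. Such an $s$ lies within distance $m$ after a birth that is preceded by a gap of length at least $m'-m$. So the exceptional points fill a fraction at most $m/(m'-m)+O(1/t)$ of $[2t,3t]$. For every other $s<L$,
\[\pi(s):=\rP(Z(s)\ge2|\cF)\le\Sigma(s)/Q(m').\]
Indeed, the right side is at least $1$ if there is a birth in $(s-m',s-m]$, and otherwise the union bound applies. Letting $t\to\infty$ and then $m'\to\infty$, we conclude that $\av{\mu^2\pi}\to0$.

The first assertion now follows from H\"older's inequality and
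\[\rE(z^Z1_{\{Z\ge2\}}|\cF)\le\mu\wedge\pi\le(\mu^2\pi)^{1/3}.\]
The second follows from the lower bound in \eqref{mu}.
\end{proof}

Suppose now that $Z$ converges to $\eta_{\theta,\rho}$ with $\theta>0$, so that $r=r_\theta$. Take a sequence along which $\theta(t)\to\theta'$ and $\av{1_{\{Z=1\}}}\to\theta''$. By \eqref{avg} and Lemma \ref{Lvar},
\[r(z)^{1+\alpha}=(1-\theta')r(z)+\theta'-\theta''z,\quad0<z<1.\]
Subtracting \eqref{r} gives $(\theta'-\theta)(1-r(z))=(\theta''-\theta)z$. If $\theta'\ne\theta$, then $r$ is affine, and by \eqref{r} so is $r^{1+\alpha}$. This forces $r$ to be constant, which contradicts $\theta>0$. Thus $\theta(t)\to\theta$, and Theorem \ref{th1} is proved.

\section{Proof of Theorem \ref{th2} and Corollary \ref{cor}}

\subsection{Finite variance}\label{sF}

Here $\alpha=1$, and \eqref{R} holds by Proposition \ref{P2}. Put $I(t):=\int_0^t\lambda(s)ds$. Separating the births before and after age $t$, we find
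\begin{equation}\label{EL}
\int_2^3\rE(\Lambda(tx);L>tx)dx\le M(t)\lambda(t)+2\bar A(t)I(t)/t.
\end{equation}
Since $t\Phi_t\ge a(t)\lambda(t)$ for large $t$, it follows that
\[\av\Lambda\le C\Gamma(t)+o(1),\qquad\Gamma(t):=\frac{\bar A(t)/a(t)}{\lambda(t)/I(t)}.\]
Observe that $\Gamma$ is the ratio of the logarithmic derivatives of $a(t)$ and $I(t)$. As $\psi(z)\le bz$, we have $\lambda(t)\ge a(t)/(bt)$ for large $t$, and so $I(t)\to\infty$.

If $a<\infty$, this forces $\liminf\Gamma=0$. In general, $\liminf\Gamma\le3$. Otherwise we would eventually have $a(t)\ge I(t)^2$, and hence $(-1/I)'\ge1/(bt)$, which is impossible because $I$ is positive.

Take a sequence along which $\Gamma(t)\to\liminf\Gamma$ and $\theta(t)$ converges to some $\theta$. We claim that $\av{1_{\{Z\ge2\}}}\to0$ along it. If $a<\infty$, this follows from $\rP(Z(s)\ge2|\cF)\le C\Lambda(s)$. If $\eta$ is right-continuous, Lemma \ref{Lvar} gives $\av{1_{\{Z\ge2\}}}\le\av\Lambda/K+o(1)$ for every $K$, and the claim follows again.

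Thus $\av{z^Z}\to\theta z$. Since $r(z)\ge1-z>0$, relation \eqref{avg} shows that $r=r_\theta$. By \eqref{YH}, along our sequence $\rE(z^{Y(ty)}-z^{Z(ty)})=o(Q(t))$ for every $y>0$. Hence $Z$ and $Y$ have the same limit along it, and this limit is $\eta_{\theta,\rho}$ by Section \ref{sC}. This proves Theorem \ref{th2} in case (i).

\subsection{Bellman-Harris processes}

Since $\rP(\eta(2)>0)>0$, the function $Q$ is regularly varying with some index $-\rho$. Here $M=G$, so \eqref{Gb} gives $M=O(\Phi(Q))$, and Lemma \ref{Lint} applies. The convex functions $v\mapsto\Phi(vQ(t))/\Phi(Q(t))$ lie between $v$ and $v^2$. Hence every sequence has a subsequence along which they converge locally uniformly to some $\phi$, and $\rho B(t)\to B_0$. Put $r(z):=1-\rE z^{\eta(1)}$. Comparing \eqref{int} for $F=G$ and for $F=(1-z)G$, we get
\[\phi(r(z)x^{-\rho})-B_0r(z)x^{-\rho-1}=(1-z)\big(\phi(x^{-\rho})-B_0x^{-\rho-1}\big)\ge0,\quad x>0,\ 0\le z<1.\]

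If $r(1-)>0$, let $z\uparrow1$. Since $\phi(1)=1$, we find that $\rho>0$ and $\phi(v)=v^{1+1/\rho}$. If $r(1-)=0$, then $B_0=0$. This is trivial for $\rho=0$, and for $\rho>0$ it follows by taking $x=r(z)^{1/\rho}\to0$. Putting $x=1$ then gives $\phi(r(z))=1-z$.

In both cases, the restriction of $\phi$ to $(0,1]$ does not depend on the subsequence. Since $Q(t+1)\sim Q(t)$, it follows that $\Phi(vz)/\Phi(z)\to\phi(v)$ as $z\to0$. So $\Phi$ is regularly varying with an index $1+\alpha\in[1,2]$. The value $\alpha=0$ would mean $r(z)=1-z$, that is $\eta(1)=1$, which is excluded. Thus \eqref{H} and \eqref{W} hold. As $Z=Y$, Proposition \ref{P2} and Section \ref{sC} finish the proof of Theorem \ref{th2}.

\subsection{Proof of Corollary \ref{cor}}

Under \eqref{S} with $d>0$, condition \eqref{T} holds with the stated $\theta$. Moreover, $\lambda(s)\asymp(1+s)^{-1}$ and $D_1\asymp\Delta$. Clearly (b) implies (a). For $a<\infty$, the proof of $r=r_\theta$ in Section \ref{sF} used only \eqref{R} and (a). So (a) implies \eqref{YZ}, and hence (b).

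By Theorem \ref{th1}, (b) holds if and only if $\Delta$ is negligible. Let $U:=\sum_{n\ge0}A^{*n}$. By \eqref{block} and the exponential bound in \eqref{ld}, negligibility is equivalent to
\begin{equation}\label{U}
\int_{[0,t/2]}\Delta(t-\tau)U(d\tau)=o(t).
\end{equation}
By Blackwell's renewal theorem, there is an $\ell$ such that $U([x,x+\ell))\asymp1$ for $x\ge0$. Since $G(s+2\ell)\sim G(s)$,
\[\Delta(s)\le(1+2\ell)\Delta(s')+o(1),\quad s\le s'\le s+2\ell,\quad s\to\infty.\]
Cut $[t/2,t]$ into intervals of length $\ell$ and compare each with the next. This shows that the integral in \eqref{U} and $\int_{t/2}^t\Delta(s)ds$ bound each other, up to a constant factor and an error $o(t)$. So \eqref{U} is equivalent to (c).

Finally, the logarithmic moment condition gives $\bar A(t)=o(1/(t\ln t))$. As $I(t)=O(\ln t)$, the right side of \eqref{EL} is $o(t^{-2})$, and (c) follows.

\subsection{A limit that is not right-continuous}\label{sec:ex2}

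\textbf{Example 2.} Let $G(t)\sim t^{-2}\ln^2t$. Given $L$, let the births form a Poisson process on $(0,L]$ with rate $\nu(s)=C_1/\ln^2(2+s)$, where $C_1$ is chosen to make $\rE(N)=1$. Then $\rV(N)<\infty$ and $a(t)\sim C_1\ln t$. Hence $\theta(t)\to\theta\in(0,1)$, the ratio $t\lambda(t)/\ln t$ has a positive finite limit, and $\nu(t)I(t)\to\sigma\in(0,\infty)$. Consequently,
\begin{equation}\label{sig}
\int_0^s\lambda(s-\tau)\nu(\tau)d\tau\to\sigma,\quad s\to\infty.
\end{equation}
For fixed $K$ and $\epsilon$, the ranges $s-\tau\le K$ and $s-\tau\ge\epsilon s$ contribute $o(1)$ to this integral.

In this example,
\[F_z(s)=G(s)\Big(1-z\exp\Big(-\int_0^sq_z(s-\tau)\nu(\tau)d\tau\Big)\Big).\]
Let $r^+\ge r^->0$ be the upper and lower limits of $q_z/\lambda$. By \eqref{sig}, $\limsup F_z/G\le1-ze^{-\sigma r^+}$. Proposition \ref{P1} and the monotonicity of $q[\cdot]$ give $r^+\le r_\theta(ze^{-\sigma r^+})$, that is,
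\[r^+\le1-\theta+\theta(1-ze^{-\sigma r^+})/r^+.\]
In the same way, $r^-$ satisfies the reverse inequality. The right side is decreasing in $r^+$, so $r^+=r^-=:r(z)$. Moreover, $r(z)=r_\theta(\tilde z)$, where $\tilde z:=ze^{-\sigma r(z)}$.

Now take $s_i=t(x+y_i-y_1)$, with $x$ in a compact subset of $(0,\infty)$. Given $L$, the probability that some daughter process is alive at two of these times is $O(Q(t)\int_0^t\nu)=o(1)$. So by \eqref{sig},
\[\rE\Big(\prod\nolimits_iz_i^{Z(s_i)}\Big|L\Big)=\prod\nolimits_i\tilde z_i^{\,1_{\{L>s_i\}}}+o(1),\]
uniformly over $L$ outside the intervals $(s_i-\epsilon t,s_i]$. As in Section \ref{sY}, relation \eqref{YH} follows for $Z$, with $\tilde z_i$ in place of $z_i$ on the right side. Thus \eqref{conv} holds.

Since $r_\theta(z)<r(z)<1$ for $0<z<1$, the limit is neither $\eta_{\theta,1}$ nor $\eta_{0,1}$. Theorem \ref{th1}(i) excludes the other members of the family. By Theorem \ref{th2}, the limit has no right-continuous version.

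\end{document}
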